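\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Kt}{\mathrm{K}_3}
\newcommand{\Nout}{N_{\mathrm{out}}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Autonomous Pfaffian State Generation by 3-Body Dissipation in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong 3-body loss can filter the Pfaffian out of a suitably prepared state of a few rotating bosons, if the runs that lose atoms are discarded. We combine it with a pair source and with evaporation of the outermost atoms. The resulting time-independent master equation prepares and stabilizes the Pfaffian of any even number $N$ of bosons, from an arbitrary state of at most $N$ atoms and without post-selection. We prove that the time and the ratios of rates needed for a given fidelity are polynomial in $N$, although with large exponents. The main step shows that every other state free of 3-body loss evaporates at an inverse-polynomial rate at least, so that quasiholes cannot trap the dynamics.
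\end{abstract}

\maketitle

Neutral atoms in rapid rotation, or in a synthetic gauge field, occupy Landau levels and can form fractional quantum Hall liquids \cite{Cooper}. Coherent control has by now produced Laughlin states of two atoms \cite{Leonard,Lunt} and a Pfaffian state of three \cite{Kwan}. How the cost of preparation grows with the number of atoms is much less understood.

The question is especially relevant for the Pfaffian of Moore and Read \cite{MR}, whose quasiholes are candidates for non-Abelian braiding \cite{Nayak}. This state is annihilated by the 3-body contact interaction \cite{GWW}. Building on the idea that strong loss acts as a constraint \cite{Syassen,Daley}, Roncaglia, Rizzi and Cirac proposed to select it by 3-body recombination \cite{RRC}. Their filter needs an input with the right atom number and angular momentum. Ideally it succeeds with probability equal to the squared overlap with the target, about $0.8$ in their six-atom example. The input comes from an adiabatic ramp whose scaling was left open, and lost atoms are not replaced.

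Later proposals, mostly for Laughlin states, grow the liquid coherently \cite{Grusdt,Dutta,Tabarelli}, refill it from a narrow-band source \cite{Kapit,Umucalilar}, or couple it to number-conserving baths \cite{Liu,Steinfadt}. They are supported by few-particle numerics and scaling estimates. Kurilovich \emph{et al.} found an obstacle to scaling up the refilling schemes: a hole splits into quasiholes that the source cannot fill, and the system is caught in dark states \cite{Kurilovich}. They asked for protocols that remove such quasiholes. To our knowledge, a polynomial relaxation time has not been proved for any scheme that stabilizes the Pfaffian.

In this Letter we give such a scheme together with its proof. A source injects atoms in pairs, and 3-body loss blocks the injection into states where three atoms can meet. When the cloud holds $n$ atoms, those in orbitals $m\geq n-1$ are allowed to escape. The Pfaffian leaves these orbitals empty. We show that any other lossless state populates them appreciably, wherever its defects are located. A defective cloud therefore evaporates until its defects are gone, and then grows back.

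We first recall the zero modes in the lowest Landau level (LLL), define the master equation and state the result. Next we prove a lower bound on the evaporation rate, and then one on the growth amplitude. These are combined into a bound on the full dynamics at finite loss rate. We end with a way to certify the state and with the limits of the analysis.

We set $\hbar=1$ and measure lengths in oscillator units of the 2D trap. A state of $n$ bosons in the LLL is a symmetric entire function $\psi(z_1,\dots,z_n)$, normed with the measure $d\mu=e^{-|z|^2}d^2z/\pi$ in each variable. The operator $a_m$ removes an atom from the orbital $z^m/\sqrt{m!}$, the angular momentum is $L=\sum_m m\,a_m^\dagger a_m$, and $\Pi_n$ projects on $n$ atoms. We use $n$ and $L$ both for operators and for their eigenvalues. The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ are absolute. For $k=2,3$ the contact interactions are
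\begin{equation}
H_k=\sum_{l\ge0}d_{k,l}^\dagger d_{k,l},\qquad
d_{k,l}=\sum_{m_1+\dots+m_k=l}\sqrt{\frac{l!}{k!\,k^l\,m_1!\cdots m_k!}}\;a_{m_1}\cdots a_{m_k}.
\label{eq:Hk}
\end{equation}
Equivalently, $H_k$ is the sum over all sets of $k$ atoms of the projector on zero relative angular momentum, so $H_k\le\binom nk$. The kernel $\Kt$ of $H_3$ consists of the functions that vanish when three coordinates coincide. It is invariant under every $a_m$. Let $P$ project on $\Kt$, and let $Q=1-P$. Our one external input is the recent computer-assisted theorem of Seidel and Tang \cite{ST}: on the plane, in this normalization and for all $n$ and $L$,
\begin{equation}
H_3\ \ge\ \gamma\,Q,\qquad \gamma=2/15 .
\label{eq:gap}
\end{equation}
We keep $\gamma$ explicit. It only determines how strong the loss has to be.

For even $n$, let $\Psi_n\in\Kt$ be the normalized Pfaffian,
\begin{equation}
\Psi_n\propto\mathrm{Pf}\Big(\frac1{z_i-z_j}\Big)\prod_{i<j}(z_i-z_j),
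\end{equation}
with $\Psi_0$ the vacuum. It has $L=n(n-2)/2$ and occupies only the orbitals $m\le n-2$. Deviations from it will be measured by
\begin{equation}
D=L-\frac{n(n-2)}2,\qquad \Nout=\sum_n\sum_{m\ge n-1}a_m^\dagger a_m\Pi_n .
\end{equation}
It is known that $D\ge0$ on $\Kt$, and that the $\Psi_n$ span the zero modes with $D=0$ \cite{RR}. We recall the argument, since we will use its first step again. A homogeneous $\psi\in\Kt$ vanishes on the triple diagonal, and by symmetry so do its first derivatives there. With $\mathbf y=(y_1,\dots,y_{n-2})$ we can therefore write
\begin{equation}
\psi(z,z,\mathbf y)=\prod_k(z-y_k)^2\sum_{j\ge0}z^j\chi_j(\mathbf y),\qquad
\chi_j\in\Kt,\quad D(\chi_j)=D(\psi)-j .
\label{eq:cluster}
\end{equation}
If all $\chi_j$ vanish, $\psi$ is divisible by $\prod_{i<j}(z_i-z_j)^2$ and has $D>0$. Induction from $n=0,1$ now gives $D\geq0$, with at most one state at $D=0$ for each $n$. Since $D$ is an integer for even $n$ and half an odd integer for odd $n$, all other homogeneous zero modes have $D\ge1/2$.

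Fix an even target number $N\ge2$. As in Ref.~\cite{Kapit}, injection is made irreversible by a damped auxiliary system. Ours is a single two-level source, which is either loaded with a pair, $|1\rangle$, or empty, $|0\rangle$. Put $\sigma=|0\rangle\langle1|$ and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The master equation is
\begin{align}
\dot\rho=\LL\rho={}&-i[H,\rho]+\Gamma\,\mathcal D[\sigma^\dagger]\rho
+\Gamma\sum_n\sum_{m\ge n-1}\mathcal D[a_m\Pi_n]\rho
+\kappa\sum_l\mathcal D[d_{3,l}]\rho+\eta\sum_m\mathcal D[a_m]\rho,
\label{eq:ME}\\
H={}&\delta\omega\,D+uH_2+\Gamma(A^\dagger\sigma+A\sigma^\dagger),\qquad
A^\dagger=\sum_{n\le N-2}d_{2,2n}^\dagger\Pi_n .
\nonumber
\end{align}
The four dissipators describe reloading of the source, evaporation, the 3-body loss of Ref.~\cite{RRC}, and unwanted 1-body loss. The coupling $u$ is a residual 2-body interaction of either sign. The space $n\le N$ is invariant, and we work in it throughout. No term of Eq.~(\ref{eq:ME}) contains the projector $P$ or the target wavefunction.

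Both selection rules in Eq.~(\ref{eq:ME}) follow from the energy $\delta\omega\,D$. This is the usual rotating-frame energy $\delta\omega\,L$, with $\delta\omega>0$ the difference of trap and rotation frequencies, plus a uniform attraction between the atoms and a chemical potential. Removing an atom from orbital $m$ changes $D$ by $n-\frac32-m$. The emissions with $m\ge n-1$ are thus exactly those allowed by a zero-temperature continuum. Adding a pair of angular momentum $l$ changes $D$ by $l-2n$. Hence $A^\dagger$ is the resonant part of a source of pointlike pairs with $l\le2N-4$. We take Eq.~(\ref{eq:ME}) as the definition of the model and make no approximation from here on.

Our main result is the following. \emph{Let $|u|\le\Gamma/N^2$, and let $\rho(0)$ be any state of the source and of at most $N$ atoms, with finite mean angular momentum $L_0$. For all $t\ge0$, the fidelity $F(t)=\langle\Psi_N|\mathrm{Tr}_{\mathrm{source}}\,\rho(t)|\Psi_N\rangle$ satisfies}
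\begin{equation}
1-F(t)\ \lesssim\ N^{10}(N^2+L_0)\,e^{-\Gamma t/T}
+N^{71}\frac{\Gamma}{\gamma\kappa}+N^{68}\frac{\eta}{\Gamma},
\qquad T\lesssim N^{56}.
\label{eq:main}
\end{equation}
\emph{If the trap is initially empty, the first term can be replaced by $N^{10}e^{-\Gamma t/\tau}$ with $\tau\lesssim N^{10}$.}

An infidelity $\epsilon$ is therefore reached by the time $\Gamma t=O(N^{56}\ln[(N+L_0)/\epsilon])$ and maintained at all later times. It is enough that $\kappa/\Gamma$ and $\Gamma/\eta$ exceed a fixed polynomial in $N$ divided by $\epsilon$. The state $\rho(t)$ includes all trajectories, whatever losses they have suffered.

The central ingredient is a bound on evaporation. \emph{There is an absolute constant $c>0$ such that every normalized $\psi\in\Kt$ with definite $n\ge1$ and definite $L\ne n(n-2)/2$ obeys}
\begin{equation}
\langle\psi|\Nout|\psi\rangle\ \ge\ c\,n^{-54}.
\label{eq:spill}
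\end{equation}
To prove it, put $\theta^2=\langle\psi|\Nout|\psi\rangle$. For $n\le2$ we have $\theta^2\ge1$. Let $n\ge3$, and suppose that $\theta\le c_0n^{-27}$ with a small absolute constant $c_0$. We will compute $L$ from Euler's identity at one well-chosen configuration and find $|D|<1/2$, which is impossible.

For a configuration $Z=(z_1,\dots,z_n)$ with $\psi(Z)\neq0$, write $z_{ij}=z_i-z_j$ and $s_i=e^{-|z_i|^2/2}$. Moving one or two atoms defines the polynomials
\begin{equation}
f_i(z)=\frac{\psi(Z)|_{z_i\to z}}{\psi(Z)},\qquad
G_{ij}(z,z')=\frac{\psi(Z)|_{z_i\to z,\;z_j\to z'}}{\psi(Z)},\qquad g_{ij}(z)=G_{ij}(z,z).
\end{equation}
Let $\tilde f_i$ and $\tilde G_{ij}$ collect the monomials of degree at least $n-1$ in $z$ or in $z'$, and set $\tilde g_{ij}(z)=\tilde G_{ij}(z,z)$. Then
\begin{equation}
\deg(f_i-\tilde f_i)\le n-2,\qquad\deg(g_{ij}-\tilde g_{ij})\le2n-4 .
\label{eq:deg}
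\end{equation}

We draw $Z$ at random from $|\psi|^2\prod_i d\mu(z_i)$. Let $S$ be the event that all $|z_i|^2\le8n$. The one-body density matrix is diagonal in $m$, and orbital $m$ has $\langle e^{|z|^2/2}\rangle=2^{m+1}$. So $S$ fails with probability at most $\theta^2+n2^{n-1}e^{-4n}<1/10$. Every LLL function obeys the pointwise bound $|f(z)|\le\|f\|e^{|z|^2/2}$ in each variable. Applied to the coordinate $z_{ij}/\sqrt2$, it shows that $|z_{ij}|<1/n$ has probability at most $1/(2n^2)$. The probability that some pair is this close is therefore at most $1/4$.

We next use an averaging device from the theory of Coulomb gases \cite{Ameur}. In the mean of $1_S\|f_i\|^2/s_i^2$, both $|\psi(Z)|^2$ and the Gaussian in $z_i$ cancel, and the integral over $z_i$ gives at most $8n$. The same happens for the other three families, with a factor $8n$ for each moved atom. A given atom has weight $\theta^2/n$ in the orbitals $m\ge n-1$. Thus the four sums
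\[
\sum_i\frac{\|f_i\|^2}{s_i^2},\qquad\sum_i\frac{\|\tilde f_i\|^2}{s_i^2},\qquad
\sum_{i<j}\frac{\|G_{ij}\|^2}{s_i^2s_j^2},\qquad\sum_{i<j}\frac{\|\tilde G_{ij}\|^2}{s_i^2s_j^2},
\]
multiplied by $1_S$, have means at most $8n^2$, $8n\theta^2$, $32n^4$ and $64n^3\theta^2$. Each exceeds ten times its bound with probability at most $1/10$. All the failure probabilities add up to less than one. We can therefore fix a configuration with all $|z_i|^2\le8n$, all $|z_{ij}|\ge1/n$, and
\begin{equation}
\begin{aligned}
|f_i(z)|&\lesssim n\,s_i\,e^{|z|^2/2},&\qquad|\tilde f_i(z)|&\lesssim n^{1/2}\theta\,s_i\,e^{|z|^2/2},\\
|g_{ij}(z)|&\lesssim n^2s_is_j\,e^{|z|^2},&|\tilde g_{ij}(z)|&\lesssim n^{3/2}\theta\,s_is_j\,e^{|z|^2}.
\end{aligned}
\label{eq:good}
\end{equation}

Let $p(z)=\prod_k(z-z_k)$, $\alpha_k=|p'(z_k)|s_k$ and $\alpha=\min_k\alpha_k$. Surround each $z_k$ by a circle $\mathcal C_k$ of radius $r=1/(4n^2)$. The enclosed discs are disjoint. In going from $z_k$ to $\mathcal C_k$, each factor $z-z_j$ with $j\ne k$ changes by a relative amount at most $1/(4n)$, and $|z|^2$ changes by $O(1)$. Hence
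\begin{equation}
|p(z)|\,e^{-|z|^2/2}\gtrsim r\,\alpha_k\qquad(z\in\mathcal C_k).
\label{eq:p}
\end{equation}
By Eq.~(\ref{eq:cluster}), the function $h_{ij}(z)=g_{ij}(z)(z-z_i)^2(z-z_j)^2/p(z)^2$ is a polynomial, and $h_{ij}=h_{ji}$. On every circle $|z-z_i|^2|z-z_j|^2\lesssim n^2$. The maximum principle with Eqs.~(\ref{eq:good}) and (\ref{eq:p}) then gives
\begin{equation}
|h_{ij}(z_k)|\lesssim n^8s_is_j/\alpha_k^2\qquad\text{for every }k .
\label{eq:hup}
\end{equation}
Since $f_i(z_j)=g_{ij}(z_j)$, we can define numbers $w_{ij}$, $i\neq j$, in two equivalent ways:
\begin{equation}
w_{ij}=-f_i(z_j)\frac{p'(z_i)}{p'(z_j)}=-h_{ij}(z_j)\frac{p'(z_i)p'(z_j)}{z_{ij}^2}.
\label{eq:w}
\end{equation}
Write $\oint$ for the integral over all the circles with measure $dz/2\pi i$. Then
\begin{align}
1-\sum_{j\ne i}w_{ij}&=p'(z_i)\oint\frac{f_i}{p}
=O\big(n^{3/2}\theta\,\alpha_i/\alpha\big),\label{eq:r1}\\
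f_i'(z_i)-\sum_{j\ne i}\frac{1-w_{ij}}{z_{ij}}&=p'(z_i)\oint\frac{f_i}{(z-z_i)\,p}
=O\big(n^{7/2}\theta\,\alpha_i/\alpha\big),\label{eq:r2}\\
h_{ij}(z_k)-h_{ij}(z_l)&=\oint h_{ij}\Big(\frac1{z-z_k}-\frac1{z-z_l}\Big)
=O\big(n^{17/2}\theta\,s_is_j/\alpha^2\big).\label{eq:r3}
\end{align}
In each line the first equality is the residue theorem, with $f_i(z_i)=1$. For the estimates we may replace $f_i$ and $g_{ij}$ by $\tilde f_i$ and $\tilde g_{ij}$. Indeed, by Eq.~(\ref{eq:deg}) the discarded integrands are rational functions of order $z^{-2}$ at infinity with all poles enclosed, so their integrals vanish. The bounds then follow from Eqs.~(\ref{eq:good}) and (\ref{eq:p}), because the contour has length $2\pi nr$ and stays at distance at least $r$ from every $z_k$.

These estimates are useful only if the $\alpha_k$, each a product of $n-1$ distances, do not differ exponentially. The 3-body constraint prevents this. Choose $i$ with $\alpha_i=\alpha$. By Eq.~(\ref{eq:r1}) there is a $j$ with $|w_{ij}|\ge1/(2n)$. The first form in Eq.~(\ref{eq:w}) and Eq.~(\ref{eq:good}) give $|w_{ij}|\lesssim n\alpha/\alpha_j$, so $\alpha_j\lesssim n^2\alpha$. The second form gives
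\[
|h_{ij}(z_j)|=\frac{|w_{ij}|\,|z_{ij}|^2s_is_j}{\alpha\,\alpha_j}\gtrsim n^{-5}\,\frac{s_is_j}{\alpha^2}.
\]
For small $c_0$, Eq.~(\ref{eq:r3}) extends this lower bound to $|h_{ij}(z_k)|$ for every $k$. Comparison with Eq.~(\ref{eq:hup}) yields
\begin{equation}
\alpha_k^2\lesssim n^{13}\alpha^2\qquad\text{for every }k .
\label{eq:comp}
\end{equation}

For an arbitrary pair, Eqs.~(\ref{eq:w}), (\ref{eq:r3}) and (\ref{eq:comp}) now give $|w_{ij}-w_{ji}|\lesssim n^{17/2+13+2}\theta=n^{47/2}\theta$. Euler's identity reads $L=\sum_iz_if_i'(z_i)$. We insert Eq.~(\ref{eq:r2}) and use $z_i/z_{ij}=\frac12+(z_i+z_j)/(2z_{ij})$ to get
\begin{equation}
L=\frac{n(n-1)}2-\frac12\sum_{i\ne j}w_{ij}
-\sum_{i<j}(w_{ij}-w_{ji})\frac{z_i+z_j}{2z_{ij}}+O(n^{23/2}\theta).
\end{equation}
By Eqs.~(\ref{eq:r1}) and (\ref{eq:comp}), $\sum_{i\neq j}w_{ij}=n+O(n^9\theta)$. The second sum is $O(n^{2+47/2+3/2}\theta)=O(n^{27}\theta)$. Thus $|D|\lesssim n^{27}\theta\le c_0$. For small $c_0$ this contradicts $|D|\ge1/2$, and Eq.~(\ref{eq:spill}) is proved.

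We turn to the growth of a cloud without defects. \emph{For every even $n\ge0$,}
\begin{equation}
M_n^2\equiv|\langle\Psi_{n+2}|d_{2,2n}^\dagger|\Psi_n\rangle|^2\ \gtrsim\ (n+1)^{-9}.
\label{eq:M}
\end{equation}
We use an operator that adds one atom. Its form is suggested by the Ward identity for $SU(2)_2$ currents, whose correlators give the zero modes \cite{FS}. A second-quantized recursion for the Pfaffian appears in Ref.~\cite{Zhang}. We verify directly all the properties we need. Fix $n$. For a symmetric polynomial $\psi$ in $q$ variables, define
\begin{equation}
(E\psi)(z_0,\dots,z_q)=(n+1)\sum_iz_i^n\psi_{\hat\imath}
-\sum_{i<j}\frac{z_i^{n+1}\psi_{\hat\imath}-z_j^{n+1}\psi_{\hat\jmath}}{z_i-z_j},
\label{eq:E}
\end{equation}
where $\psi_{\hat\imath}$ is $\psi$ evaluated with $z_i$ omitted. This is again a symmetric polynomial, with total degree raised by $n$.

Suppose that $\psi\in\Kt$ is homogeneous with $D<1$. Then $E\psi\in\Kt$. For $q\le1$ there is nothing to check. For $q\geq2$, only $\chi_0$ can appear in Eq.~(\ref{eq:cluster}), so $g(z)=\psi(z,z,\mathbf y)$ obeys $g'=2g\sum_k(z-y_k)^{-1}$. Let three coordinates in Eq.~(\ref{eq:E}) tend to $z$. The first sum, the pairs inside the triple, and the pairs with one member in the triple contribute, in this order,
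\[
3(n+1)z^ng-3\Big[(n+1)z^ng-\tfrac12z^{n+1}g'\Big]-3z^{n+1}g\sum_k\frac1{z-y_k}=0 .
\]
All other terms vanish because $\psi\in\Kt$. It follows that $E\Psi_n$ is a zero mode with $D=1/2$, and that $E^2\Psi_n$ is a zero mode with $D=0$, hence a multiple of $\Psi_{n+2}$.

To fix this multiple, let $B$ extract the coefficient of the $n$th power of one variable. If $\psi$ has degree at most $n$ in each variable, so has $E\psi$, and the limit $z_0\to\infty$ in Eq.~(\ref{eq:E}) gives
\[
BE\psi=(n+1-q)\,\psi+EB\psi .
\]
For $q=0$ we set $B\psi=0$. From $B\Psi_n=0$ we obtain $BE\Psi_n=\Psi_n$, and then $B^2E^2\Psi_n=\Psi_n$. On $q$ atoms $a_n=\sqrt{q\,n!}\,B$, so
\[
a_n^2E^2\Psi_n=\sqrt{(n+1)(n+2)}\;n!\;\Psi_n .
\]
Multiplication by $z_i^m$ in a new variable has norm $\sqrt{m!}$. The divided difference in Eq.~(\ref{eq:E}) has norm $\sqrt2$: in terms of $v=(z_i-z_j)/\sqrt2$, it annihilates even powers and maps an odd power $v^k$ to $\sqrt2\,v^{k-1}$. Hence $\|E\|\lesssim(n+1)^{5/2}\sqrt{n!}$ for $q\le n+1$, and
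\[
|\langle\Psi_n|a_n^2|\Psi_{n+2}\rangle|=\frac{\sqrt{(n+1)(n+2)}\;n!}{\|E^2\Psi_n\|}\gtrsim(n+1)^{-4}.
\]
Since $\Psi_{n+2}$ occupies only $m\le n$, the only term of $d_{2,2n}$ that acts on it is $a_n^2$. Its squared coefficient is $\frac12\binom{2n}{n}4^{-n}\ge1/(4n+2)$. This proves Eq.~(\ref{eq:M}).

We can now treat the full master equation. We construct a Lyapunov operator, a standard tool for engineered dissipation \cite{Azouit}, so that no expansion in $1/\kappa$ is needed. Set $\Gamma=1$. We may assume $\gamma\kappa\ge1$ and $\eta\le1$, since otherwise Eq.~(\ref{eq:main}) is trivial. Write $P=P_0+P_+$, where $P_0$ projects on the ladder of states $|n,s\rangle=\Psi_n\otimes|s\rangle$ with even $n\le N$ and $s=0,1$. Let $P_*$ project on $|N,1\rangle$. Because $\Nout$ conserves $n$ and $L$ and annihilates the ladder, Eq.~(\ref{eq:spill}) gives
\begin{equation}
\lambda P_+\le P\Nout P\le2\Nout+2NQ,\qquad\lambda=cN^{-54}.
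\label{eq:lambda}
\end{equation}
The second inequality follows from $P=1-Q$ and $0\le\Nout\le N$.

We will follow three observables: $nQ$, $D$, and an operator $W$ supported on the ladder. All three commute with $\delta\omega\,D$, so this term drops out. The remaining terms of the Heisenberg generator $\LL^\dagger$, other than 3-body loss, have total norm $O(N)$. The Zeno effect enters through one inequality. If $X=X^\dagger$ and $PXP=0$, then a unit vector $\phi$ has $\langle\phi|X|\phi\rangle=\mathrm{Re}\langle\phi|(1+P)XQ|\phi\rangle\le2\|X\|\,\|Q\phi\|$. With Eq.~(\ref{eq:gap}) this implies
\begin{equation}
X\le\kappa H_3+\frac{\|X\|^2}{\gamma\kappa}.
\label{eq:zeno}
\end{equation}

The first observable, $nQ$, measures violation of the constraint. To $\LL^\dagger(nQ)$, 3-body loss contributes at most $\kappa(n-3)H_3-\kappa nH_3=-3\kappa H_3$. The other terms contribute an operator $X$ of norm $O(N^2)$. It obeys $PXP=0$, since $nQ$ annihilates $\Kt$ and every jump operator preserves $\Kt$. Therefore
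\begin{equation}
\LL^\dagger(nQ)\le-2\kappa H_3+O\Big(\frac{N^4}{\gamma\kappa}\Big).
\label{eq:L1}
\end{equation}

The second observable, $D$, is conserved by $H$ and by reloading. A 3-body loss changes it by $3n-\frac{15}2-l\le3N$, and a 1-body loss raises it by at most $N$. Thus
\begin{equation}
\LL^\dagger D\le-Y+3N\kappa H_3+\eta N^2,\qquad
Y=\sum_n\sum_{m\ge n-1}\big(m-n+\tfrac32\big)\,a_m^\dagger a_m\Pi_n .
\label{eq:L2}
\end{equation}
Although $D$ is unbounded, Eq.~(\ref{eq:L2}) holds for expectation values integrated over any time interval. To see this, apply the same count to $\min(D,\Lambda)$, which restricts $Y$ to $D\le\Lambda$, and let $\Lambda\to\infty$ by monotone convergence. The operator $Y$ satisfies
\begin{equation}
\Nout\le2Y,\qquad D\le Y+\tfrac12N^2(1-P_0).
\label{eq:Y}
\end{equation}
For the second bound, extend the sum defining $Y$ to all $m$. This adds only negative terms and gives $Y\ge D-n(n-1)/2$. Moreover, both $D$ and $Y$ annihilate the ladder.

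The third observable, $W$, is the mean time needed to climb the ladder. Restricted to the ladder, $H$ couples $|n,1\rangle$ only to $|n+2,0\rangle$. The amplitude is $M_n$ after a choice of phases, and $uH_2$ shifts the second state relative to the first by some $\Delta_n$ with $|\Delta_n|\le1$. For even $n<N$ put
\[
x_n=-\frac{\Delta_n+i/2}{M_n},\qquad \tau_n=\tau_{n+2}+2+|x_n|^2,\qquad\tau_N=0 .
\]
On the block spanned by $|n,1\rangle$ and $|n+2,0\rangle$, in this order, define
\begin{equation}
W=\tau_{n+2}+W_n,\qquad W_n=\begin{pmatrix}2+|x_n|^2&x_n\\ \bar x_n&2\end{pmatrix}\ge1 .
\end{equation}
Set $W=\tau_0+1$ on $|0,0\rangle$, and $W=0$ on $|N,1\rangle$ and off the ladder. By Eq.~(\ref{eq:M}),
\begin{equation}
P_0-P_*\le W\le\tau\,(P_0-P_*),\qquad\tau=\|W\|\lesssim N^{10}.
\label{eq:W}
\end{equation}
Matrix multiplication shows that
\[
i\left[\begin{pmatrix}0&M_n\\M_n&\Delta_n\end{pmatrix},W_n\right]
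-\frac12\left\{\begin{pmatrix}0&0\\0&1\end{pmatrix},W_n\right\}=-1 .
\]
The reloading jump contributes $\sigma W\sigma^\dagger=\sum_n\tau_n|n,0\rangle\langle n,0|$. In each block this cancels the anticommutator with the constant $\tau_{n+2}$, and on $|0,0\rangle$ the net result is $-1$. Also $PHP_0=P_0HP_0$, because $H$ conserves $D$. So the Hamiltonian and reloading together contribute $-(P_0-P_*)+\tau X$ to $\LL^\dagger W$, with $PXP=0$ and $\|X\|\lesssim N$. Since $\Nout W=H_3W=0$, evaporation contributes at most $\tau\Nout$ and 3-body loss at most $\tau\kappa H_3$. The 1-body loss contributes at most $2\eta N\tau$. Equations (\ref{eq:zeno}), (\ref{eq:Y}) and (\ref{eq:W}) then give
\begin{equation}
\LL^\dagger(W/\tau)\le-\frac W{\tau^2}+2Y+2\kappa H_3+O\Big(\frac{N^2}{\gamma\kappa}+\eta N\Big).
\label{eq:L3}
\end{equation}

We combine the three observables into
\[
U=3D+6N\,nQ,\qquad V=U+W/\tau .
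\]
The operator $U$ vanishes on the ladder. We have $D\ge1/2$ on the range of $P_+$, while $D\ge-nN/2$ and $n\ge3$ on the range of $Q$. Hence $U\ge1-P_0$, and
\begin{equation}
1-P_*\le\tau V,\qquad V\lesssim N^2+L .
\label{eq:V}
\end{equation}
Equations (\ref{eq:lambda}) and (\ref{eq:Y}) show that $U\le T\,(Y+2NQ)$ with $T\lesssim N^2/\lambda\lesssim N^{56}$, and we may take $T\ge\tau$. From Eqs.~(\ref{eq:L1}), (\ref{eq:L2}) and (\ref{eq:L3}), together with $\kappa H_3\ge Q$ and $3N-2\geq2N$, we obtain
\begin{align}
\LL^\dagger U&\le-3Y-3N\kappa H_3+\zeta\le-\frac UT+\zeta,\label{eq:dU}\\
\LL^\dagger V&\le-Y-(3N-2)\kappa H_3-\frac W{\tau^2}+\zeta\le-\frac UT-\frac W{\tau^2}+\zeta,\label{eq:dV}
\end{align}
where the constant $\zeta$ obeys $\zeta\lesssim N^5/(\gamma\kappa)+\eta N^2$. In particular $\LL^\dagger V\le-V/T+\zeta$, so
\[
\langle V\rangle_t\le\langle V\rangle_0\,e^{-t/T}+T\zeta .
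\]
Since $1-F\le\langle1-P_*\rangle$, Eq.~(\ref{eq:V}) now gives Eq.~(\ref{eq:main}).

For an empty trap, $\langle U\rangle_0=0$ and $\langle V\rangle_0\le1$. Equation (\ref{eq:dU}) keeps $\langle U\rangle_t\le T\zeta$, and Eq.~(\ref{eq:dV}) implies $\LL^\dagger V\le-(V-U)/\tau+\zeta$. Therefore $\langle V\rangle_t\le e^{-t/\tau}+2T\zeta$. This gives the faster rate stated after Eq.~(\ref{eq:main}) and completes the proof.

An elastic 3-body interaction of any strength can be added to $H$ without changing the result, because $H_3$ commutes with all three observables. The moving evaporation threshold, in contrast, is essential. If it were frozen at $m\ge N-1$, a state $a_m\Psi_N\otimes|1\rangle$ left by one loss could neither evaporate nor accept a pair. It would be stationary at $u=\eta=0$.

The evaporation bound also provides a way to certify the state. From $1-|\Psi_N\rangle\langle\Psi_N|\le(1-\Pi_N)+P_++Q$ and Eqs.~(\ref{eq:gap}) and (\ref{eq:lambda}), any state of at most $N$ atoms satisfies
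\begin{equation}
1-F\le\mathrm{Prob}(n\ne N)+\frac2\lambda\langle\Nout\rangle+\frac{1+2N/\lambda}{\gamma}\langle H_3\rangle .
\end{equation}
The rates of evaporation and recombination events are $\Gamma\langle\Nout\rangle$ and $\kappa\langle H_3\rangle$. Counting the atoms that remain and those that leave thus bounds the many-body fidelity, without the measurement of $L$ used in Ref.~\cite{RRC}.

To summarize, 3-body loss combined with pair injection and evaporation prepares the Pfaffian in polynomial time, and restores it after losses without measurement or feedback. This is a statement about scaling within the model (\ref{eq:ME}), which assumes the LLL, rotational symmetry and sharp energy selection. The exponents in Eq.~(\ref{eq:main}) come from worst-case estimates and are far too large to set experimental parameters. The proof uses Eqs.~(\ref{eq:spill}) and (\ref{eq:M}) only through the numbers $\lambda$ and $M_n$, so any better estimate of these carries over directly to the dynamics. Their sharp scaling, and the stabilization of states with pinned non-Abelian quasiholes, are not settled here.

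\end{document}
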